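\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\kECSS}{\textsc{$k$-ECSS}}
\newcommand{\kECSM}{\textsc{$k$-ECSM}}

\title{Bicriteria approximation for $k$-edge-connectivity\\ without uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$k$-Edge-Connected Spanning Subgraph} (\kECSS) problem asks for a cheapest
$k$-edge-connected spanning subgraph of a multigraph with edge costs.
Kumar and Swamy [FOCS 25], and independently Nutov, proved that with respect to the Cut-LP
it has bicriteria approximation ratios $(1,k-2)$ for even $k$,
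$\left(1-\frac1k,k-3\right)$ for odd $k$, and $(3/2,k-1)$ for all $k$.
Their algorithm drops the constraints of nearly satisfied cuts, and the hard part of both
analyses is to uncross the tight cuts that remain.
We give a short proof of all three ratios in which no cuts are uncrossed.
The observation behind it is that once a tiny weight is put on every pair of nodes,
the remaining tight cuts cannot cross at all.
\end{abstract}

\noindent\textbf{Keywords:} $k$-edge-connected subgraph, bicriteria approximation,
iterative relaxation, perturbation

\section{Introduction} \label{s:intro}

A graph is \textbf{$k$-edge-connected} if at least $k$ edges leave every nonempty proper
subset of its nodes. This paper concerns the problem below.

\begin{center}\fbox{\begin{minipage}{0.96\textwidth}
\underline{\textsc{$k$-Edge-Connected Spanning Subgraph}} (\kECSS)\\
\emph{Input:} A multigraph $G=(V,E)$, costs $c_e \ge 0$ for $e \in E$, and an integer $k \ge 1$.\\
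\emph{Output:} A cheapest $I \subseteq E$ such that $(V,I)$ is $k$-edge-connected.
\end{minipage}}\end{center}

Write $\de_E(S)$ for the set of edges of $E$ that leave $S$. The \textbf{Cut-LP} of the problem is
\begin{equation} \label{e:cutLP}
\begin{array}{rll}
\tau_k=\min & c^T x & \\
\text{s.t.} & x(\de_E(S)) \ge k & \forall\, \emptyset \ne S \subsetneq V \\
            & 0 \le x_e \le 1   & \forall\, e \in E
\end{array}
\end{equation}
and we assume that it is feasible. A \textbf{bicriteria $(\alpha,k')$-approximation} is a
polynomial time algorithm that returns a $k'$-edge-connected spanning subgraph of cost at
most $\alpha\tau_k$. Hershkowitz, Klein, and Zenklusen \cite{HKZ} obtained the ratio
$(1,k-10)$, and Nutov and Cohen \cite{NC} the ratios $(1,k-4)$ and $(3/2,k-2)$.
We give a simpler proof of the following stronger result, due to Kumar and Swamy \cite{KS}
and, independently, to Nutov \cite{N}.

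\begin{theorem}[\cite{KS,N}] \label{t:main}
With respect to the Cut-LP, \kECSS{} has a bicriteria $(1,k-2)$-approximation when $k$ is even,
a $\left(1-\frac1k,k-3\right)$-approximation when $k$ is odd,
and a $(3/2,k-1)$-approximation for every $k$.
\end{theorem}

By a reduction from \cite{HKZ}, the theorem also yields ratios $1+\frac2k$ for even $k$ and
$1+\frac3k$ for odd $k$ for \kECSM, the variant in which an edge may be bought several times;
see \cite{KS,N}.

Let us explain how our proof differs from the earlier ones.
The algorithm is that of \cite{KS,N}: it repeatedly solves the residual LP, fixes edges, and
drops the constraint of each cut that is nearly satisfied by the edges chosen so far.
The difficulty is to show that a fractional extreme point is still defined by a laminar family
of tight cuts, since the sets by which one would normally replace two crossing tight cuts may
have been dropped.
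Both papers do this by an uncrossing lemma.
The proof in \cite{N}, the shorter of the two, splits into cases by which of the four corners
of a crossing pair are dropped, analyzes when a series of inequalities can hold with equality,
and in one case needs a new linear relation between the cuts.
Jain's exchange argument \cite{J} then turns these relations into a laminar basis.

We need neither the uncrossing lemma nor the exchange argument.
Adding a tiny weight to every pair of nodes makes the cut function \emph{strictly} submodular
on crossing pairs. This removes all the equality cases, and a single chain of inequalities
shows that tight cuts do not cross (Lemma~\ref{l:nocross}).
So \emph{any} basis of the perturbed system will do.
The perturbation appears only in the analysis, and one argument covers all three ratios.
Apart from basic linear programming, we quote only polynomial time algorithms for finding
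minimum and near minimum cuts, to solve the LP.

Several ingredients come from earlier work.
The parity argument that ends Lemma~\ref{l:nocross} is used in both \cite{KS} and \cite{N},
the separation oracle follows \cite{N}, and the count of edge ends in Section~\ref{s:main} is
Jain's token argument \cite{J}, written as a degree sum.
Perturbing the right-hand side is a classical way to remove degeneracy from an LP \cite{Ch},
and our perturbation $|S|\,|V \sem S|$ is the usual potential for uncrossing dual solutions
(see \cite{S}).
Fictitious edge weights also appear, in a different role, as the ``ghost values'' that the
algorithm of \cite{HKZ} adds to selected pairs of nodes.
Our contribution is the observation that the perturbation rules out crossing even after
constraints have been dropped.

We mention some related work.
If connectivity $k$ is required exactly, the best known ratio for general costs is $2$
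\cite{KV,J}. For unit costs, iterative rounding gives ratio $1+O(1/k)$ \cite{GGTW}.
Relaxing constraints during the iterations was used earlier for degree bounded spanning trees
\cite{SL}. Recently Fu, Klein, and Koh \cite{FKK} obtained the ratio $(1,k-1)$ for $k=3$ by a
different method, based on a spanning tree and a join.

Section~\ref{s:algo} presents the algorithm and derives Theorem~\ref{t:main} from a lemma on
extreme points. Section~\ref{s:main} proves that lemma, and Section~\ref{s:conc} closes with
a few remarks.

\section{The Algorithm} \label{s:algo}

A \textbf{cut} is a nonempty proper subset $S$ of $V$, and $\bar S=V \sem S$.
For an edge set $J$, let $\de_J(S)$ be the set of edges of $J$ that leave $S$, and let
$d_J(S)=|\de_J(S)|$. For disjoint $S,T$, let $d_J(S,T)$ be the number of edges of $J$ between
$S$ and $T$. As usual, $x(J)=\sum_{e \in J}x_e$.

The algorithm has a parameter $q$, the permitted loss in connectivity. Throughout,
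\[
q=1, \qquad \text{or} \qquad q=2 \text{ and $k$ is even.}
\]
It keeps a set $I$ of chosen edges and a disjoint set $F$ of undecided edges.
The \textbf{demand} of a cut $S$ is the integer
\[
f(S)=k-d_I(S) \ ,
\]
and $S$ is \textbf{active} if $f(S) \ge q+1$. The residual LP constrains only the active cuts:
\begin{equation} \label{e:LP}
\begin{array}{rll}
\min        & \sum_{e \in F} c_e x_e & \\
\text{s.t.} & x(\de_F(S)) \ge f(S) & \text{for every active cut } S \\
            & 0 \le x_e \le 1      & \forall\, e \in F
\end{array}
\end{equation}

\begin{algorithm}[ht]
\caption{A bicriteria $\left(\frac{3}{q+1},\,k-q\right)$-approximation \cite{KS,N}} \label{alg}
$I \gets \emptyset$, $F \gets E$\;
\While{$F \ne \emptyset$}{
  find an optimal extreme point $x$ of LP (\ref{e:LP})\;
  delete from $F$ the edges with $x_e=0$\;
  transfer from $F$ to $I$ the edges with $x_e \ge (q+1)/3$\;
}
\Return{$I$}
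\end{algorithm}

The next lemma, proved in Section~\ref{s:main}, says that $F$ shrinks in every iteration of
Algorithm~\ref{alg}. Hence there are at most $|E|$ iterations.

\begin{lemma} \label{l:main}
If $F \ne \emptyset$, then for every extreme point $x$ of LP (\ref{e:LP}) some $e \in F$ has
$x_e=0$ or $x_e \ge (q+1)/3$.
\end{lemma}

Given this lemma, the rest of the analysis is routine.

\begin{lemma} \label{l:ratio}
LP (\ref{e:LP}) stays feasible, and the algorithm returns a $(k-q)$-edge-connected spanning
subgraph of cost at most $\frac{3}{q+1}\tau_k$.
\end{lemma}
\begin{proof}
Initially, LP (\ref{e:LP}) is a relaxation of (\ref{e:cutLP}).
Consider an iteration that transfers a set $J$ to $I$.
No cut becomes active. The demand of a cut $S$ falls by $d_J(S)$, while $x(\de_F(S))$ falls
by $x(\de_J(S)) \le d_J(S)$. So the restriction of $x$ to the new set $F$ is feasible, and the
LP value falls by at least $\sum_{e \in J}c_ex_e \ge \frac{q+1}{3}c(J)$.
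Summing over the iterations gives the cost bound.
At the end the LP is feasible with $F=\emptyset$, so no cut is active;
that is, $d_I(S) \ge k-q$ for every cut $S$.
\end{proof}

\begin{lemma} \label{l:impl}
An optimal extreme point of LP (\ref{e:LP}) can be found in polynomial time.
\end{lemma}
\begin{proof}
By the ellipsoid method \cite{GLS}, it suffices to find, given $x \in [0,1]^F$, a violated cut
constraint if there is one. If $k \le q$ then no cut is active.
So let $k>q$; by our assumption on $q$, this means $k \ge 2q$.
Give the edges of $I$ capacity $1$ and each $e \in F$ capacity $x_e$.
We are looking for an active cut of capacity less than $k$.
Compute a minimum cut $S$, and let $\lambda$ be its capacity.
If $\lambda<k-q$ then $d_I(S)<k-q$, so $S$ is active and we are done.
Otherwise $k \le 2(k-q) \le 2\lambda$.
In a graph with minimum cut capacity $\lambda>0$, all cuts of capacity less than $2\lambda$
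can be listed in polynomial time \cite{NNI}, and we test each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Taking $q=2$ gives the ratio $(1,k-2)$ for even $k$, and taking $q=1$ gives $(3/2,k-1)$.
For odd $k \ge 3$, run the algorithm with $q=2$ and with $k-1$ in place of $k$.
The output is $(k-3)$-edge-connected and costs at most $\tau_{k-1}$.
Multiplying an optimal solution of (\ref{e:cutLP}) by $1-\frac1k$ shows that
$\tau_{k-1} \le \left(1-\frac1k\right)\tau_k$. For $k=1$, return the empty edge set.
\end{proof}

\section{Properties of extreme points (Lemma~\ref{l:main})} \label{s:main}

Suppose for a contradiction that $F \ne \emptyset$ and that $x$ is an extreme point with
$0<x_e<(q+1)/3$ for all $e \in F$. In particular, $0<x_e<1$.
Let $\TT$ be the family of active cuts $S$ that are \textbf{tight}, meaning
$x(\de_F(S))=f(S)$, and let $\chi_S \in \{0,1\}^F$ be the incidence vector of $\de_F(S)$.
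Since $x$ is an extreme point and meets none of the bounds $0 \le x_e \le 1$ with equality,
the vectors $\chi_S$, $S \in \TT$, span $\mathbb{R}^F$.
Two cuts $A,B$ \textbf{cross} if their four \textbf{corners}
$A \cap B$, $\bar A \cap \bar B$, $A \sem B$, $B \sem A$ are all nonempty.

\begin{lemma} \label{l:basis}
There is a family $\LL \subseteq \TT$ of $|F|$ cuts, no two of which cross, whose vectors
$\chi_S$ are linearly independent.
\end{lemma}

We first deduce Lemma~\ref{l:main} by counting the ends of the edges in $F$.

\begin{proof}[Proof of Lemma~\ref{l:main}]
Fix a node, and replace each cut of $\LL$ that contains it by its complement.
Now any two cuts of $\LL$ are disjoint or nested, so $\LL \cup \{V\}$, ordered by inclusion,
forms a tree with $|F|+1$ nodes and $|F|$ edges.
Label the tree edge from $S \in \LL$ to its parent by $S$.
Place each end of each $e \in F$ at the smallest set of $\LL \cup \{V\}$ that contains it.
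Then $e \in \de_F(S)$ if and only if the tree edge $S$ separates the two ends of $e$.
Let $t(R)$ be the number of ends placed at a tree node $R$.
\begin{itemize}
\item
If $R$ has degree $1$, with tree edge $S$, then every edge of $\de_F(S)$ has an end at $R$.
These edges have total value $f(S) \ge q+1$, and each has value less than $(q+1)/3$.
So $t(R) \ge 4$.
\item
If $R$ has degree $2$, with tree edges $S,S'$, then every edge in the symmetric difference of
$\de_F(S)$ and $\de_F(S')$ has an end at $R$.
This difference is nonempty, as $\chi_S \ne \chi_{S'}$.
It is not a single edge $e$, as then $x_e=|f(S)-f(S')|$ would be an integer.
So $t(R) \ge 2$.
\end{itemize}
Thus $t(R) \ge 6-2\deg(R)$ for every $R$, the bound being trivial for $\deg(R) \ge 3$.
Summing gives the contradiction $2|F| \ge 6(|F|+1)-4|F|=2|F|+6$.
\end{proof}

It remains to prove Lemma~\ref{l:basis}. The following lemma is the key step.
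For weights $w$ on the pairs of nodes, let $w(S,T)$ be the total weight of the pairs between
disjoint sets $S$ and $T$, and let $w(S)=w(S,\bar S)$.

\begin{lemma} \label{l:nocross}
Suppose that $w$ is strictly positive on every pair of nodes, and that $w(S) \ge f(S)$ for
every active cut $S$. Then no two active cuts with $w(S)=f(S)$ cross.
\end{lemma}
\begin{proof}
Suppose that two such cuts $A,B$ cross.
Let $\psi=w+d_I$. This weighting is also strictly positive, and $\psi(A)=\psi(B)=k$.
By the standard cut identities,
\begin{align*}
\psi(A \cap B)+\psi(\bar A \cap \bar B) &= \psi(A)+\psi(B)-2\psi(A \sem B,\,B \sem A) < 2k \ ,\\
\psi(A \sem B)+\psi(B \sem A) &= \psi(A)+\psi(B)-2\psi(A \cap B,\,\bar A \cap \bar B) < 2k \ .
\end{align*}
So there are corners $C \in \{A \cap B,\bar A \cap \bar B\}$ and
$D \in \{A \sem B,B \sem A\}$ with $\psi(C),\psi(D)<k$.
Equivalently, $w(C)<f(C)$ and $w(D)<f(D)$, so neither $C$ nor $D$ is active.
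Their union $U$ is one of $A,\bar A,B,\bar B$, so $U$ is active and $w(U)=f(U)$. Therefore
\[
q+1 \ \le\ f(U) \ =\ w(U) \ \le\ w(C)+w(D) \ <\ f(C)+f(D) \ \le\ 2q \ .
\]
For $q=1$ this is impossible. For $q=2$ it forces $f(U)=3$ and $f(C)+f(D)=4$.
But then $k$ is even, and hence so is $f(C)+f(D)-f(U)=k-2d_I(C,D)$, a contradiction.
\end{proof}

To apply this lemma, we add a small weight $\eps$ to every pair of nodes, and then adjust $x$
so that $|F|$ linearly independent constraints hold with equality again.

\begin{proof}[Proof of Lemma~\ref{l:basis}]
Consider the polyhedron
\[
Q=\{z \in \mathbb{R}^F :\ z(\de_F(S))+|S|\,|\bar S| \ge 0 \ \text{ for all } S \in \TT\} \ .
\]
It contains $0$ and its constraint matrix has rank $|F|$, so it has an extreme point $z$.
Choose $\LL \subseteq \TT$ to be any $|F|$ cuts whose constraints in $Q$ are linearly
independent and hold with equality at $z$.

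For $\eps>0$, let the weight $w$ of a pair $u,v$ be $\eps$ plus the sum of $x_e+\eps z_e$
over the edges $e \in F$ that join $u$ and $v$. Then for every cut $S$,
\[
w(S)=x(\de_F(S))+\eps\bigl(z(\de_F(S))+|S|\,|\bar S|\bigr) \ .
\]
So $w(S) \ge f(S)$ for $S \in \TT$, with equality for $S \in \LL$.
Every other active cut has $x(\de_F(S))>f(S)$, and every $x_e$ is positive.
Hence for small enough $\eps$, the other active cuts also satisfy $w(S) \ge f(S)$, and all
weights are strictly positive. By Lemma~\ref{l:nocross}, no two cuts of $\LL$ cross.
\end{proof}

The proof of Lemma~\ref{l:main}, and with it that of Theorem~\ref{t:main}, is now complete.

\section{Concluding remarks} \label{s:conc}

Tight active cuts of the unperturbed LP may well cross, and the uncrossing lemmas of
\cite{KS,N} describe how. The proof above shows that Theorem~\ref{t:main} does not need this
description, because the perturbation selects a basis that contains no crossing pair.

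In the analysis of extreme points, the parity of $k$ is used only in the last sentence of the
proof of Lemma~\ref{l:nocross}. For odd $k$ and $q=2$ that proof leaves one configuration:
a cut of demand $3$ that splits into two corners of demand $2$.
This is what prevents our argument from giving $(1,k-2)$ for odd $k$.
The main open question is still whether $(1,k-1)$ can be achieved for all $k$ \cite{KS,N,FKK}.

\end{document}
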